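\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{que}{Question}[section]
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\E{\mathbf{E}}
\def\Id{{\mathsf{Id}}}
\def\ii{{\mathsf{i}}}
\def\vol{\mathrm{Vol}}
\def\Hess{\mathrm{Hess}\,}
\def\covol{\mathrm{covol}}
\def\bars{\mathfrak{b}_{\varepsilon}}

\numberwithin{equation}{section}

\begin{document}

\title[Barcodes of integrable systems]{Polynomial growth of barcodes for integrable systems with non-degenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth integrable system with $n$ degrees of freedom and non-degenerate singularities. We prove that the Floer barcodes of every Hamiltonian diffeomorphism or Reeb flow preserving the system grow at most like a polynomial of degree $n$. This solves a problem of \c{C}ineli, Ginzburg, G\"urel and Mazzucchelli, and the degree is optimal for Reeb flows. The main step is an upper bound on the volumes of the graphs of the iterates. For geodesic flows, it also shows that the fundamental group has polynomial growth, of degree at most the dimension of the manifold.
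\end{abstract}

\maketitle

\section{Introduction}

\subsection{Integrable systems}\label{par:intro-systems}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n$. An {\bf integrable system} on $M$ is a proper map $F=(F_1,\ldots,F_n)\colon M\to\Omega$, where $\Omega$ is an open subset of $\R^n$, whose components Poisson commute and are independent on a dense set. We say that $F$ is {\bf non-degenerate} if all its singular points are non-degenerate in the sense of Williamson and Eliasson (see \S~\ref{par:models}). This is the analogue of the Morse condition: the local models are products of regular, elliptic, hyperbolic and focus-focus blocks. Morse functions on closed surfaces, toric and semitoric systems, and their products are examples.

A {\bf symmetry} of $F$ is a symplectic diffeomorphism $\varphi$ of $M$ such that $F\circ\varphi=F$. For instance, if $h$ is a function on $\Omega$, the time one map $\Phi^h$ of the Hamiltonian $h\circ F$ is a symmetry. We want to measure how fast the complexity of $\varphi^k$ increases with $k$.

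\subsection{Barcodes}
Filtered Floer homology attaches a {\bf barcode}, that is, a collection of intervals, to each Hamiltonian diffeomorphism $\varphi$ of a closed monotone symplectic manifold. Denote by $\bars(\varphi)$ the number of bars of length $>\varepsilon$. Similarly, the filtered symplectic homology of a Liouville domain $W$ has a barcode, which reflects the Reeb flow on $\partial W$. Denote by $\bars(W;t)$ the number of its bars of length $>\varepsilon$ that start below $t$.

The exponential growth rates of $\bars(\varphi^k)$ and $\bars(W;t)$ are bounded by the topological entropy \cite{CGG,FLS}, so one expects slow growth in the integrable case. Integrability alone is not enough, as the geodesic flow of Bolsinov and Taimanov shows \cite{BT}. In Problem~7.8(b) of \cite{Topics}, \c{C}ineli, Ginzburg, G\"urel and Mazzucchelli ask for a proof that the growth is subexponential, or even polynomial, for integrable Reeb flows and Hamiltonian diffeomorphisms with sufficiently non-degenerate singularities.

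Two kinds of results were available. Paternain proved that flows with non-degenerate integrals have zero topological entropy \cite{Paternain}; for those flows, this gives subexponential growth, with no rate. Barut and Ginzburg obtained polynomial bounds of degree $n$ for toric systems, under a convexity, concavity or analyticity assumption \cite{BG}; there, all singularities are elliptic and action variables exist globally. The case of Morse or analytic Hamiltonians on surfaces is also noted in \cite[\S~2.2]{CGG}.

We solve the problem in its polynomial form. When $\varphi$, or the Reeb flow, preserves a non-degenerate integrable system, we prove that
\begin{equation}
\bars(\varphi^k)\leq C_\varepsilon\, k^n \qquad\text{and}\qquad \bars(W;t)\leq C_\varepsilon\, t^n
\end{equation}
for all $k,t\geq 1$ (Theorems~\ref{thm:hamiltonian} and~\ref{thm:reeb}). There is no assumption of analyticity or convexity, and no condition on the way several singular points may lie in the same fiber.

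\subsection{Volumes of graphs}
Both bounds come from Theorem~\ref{thm:volume}, which does not involve Floer theory. It says that the graph of $\varphi^k$ has volume $O((k\log k)^n)$, and that this volume drops to $O(k^n)$ after a perturbation which is small for the Hofer distance.

The difficulty lies near the hyperbolic and focus-focus fibers, where the derivative of $\varphi^k$ may grow exponentially. Moreover, in the smooth category, the walls of the set of critical values may intersect each other along very complicated sets. We express the volume element of the graph as an $n\times n$ determinant, and bound it by a sum of squared Jacobians of local equations of the walls. A counting lemma, proved in Section~\ref{sec:jacobians}, controls the integrals of these terms whatever the relative position of the walls.

\subsection{Geodesic flows}
If the geodesic flow of a closed manifold has non-degenerate integrals, Paternain's theorem implies that its fundamental group has subexponential growth. In \S~\ref{par:geodesic}, we show that the growth is polynomial, of degree at most the dimension.

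\subsection{Conventions}
All manifolds and maps are of class $\mathcal C^\infty$. We write $A\lesssim B$ when $A\leq CB$ for a constant $C$ that depends neither on the point under consideration nor on the number of iterations, and $A\asymp B$ when $A\lesssim B\lesssim A$. Inequalities between symmetric matrices are inequalities between quadratic forms. We set $\ell(s)=\log(1/s)$.

\medskip
\begin{center}
{\bf Part I.-- Volumes of graphs}
\end{center}

\section{Non-degenerate singularities}\label{sec:local}

In this section, we cover a compact part of $M$ by finitely many sets on which the fibers of $F$ are explicit.

\subsection{Local models}\label{par:models}
For $a\in\R^n$, let $X(a)$ be the Hamiltonian vector field of the function $a\cdot F$, and let $\Phi_a$ be its time one map. The $\Phi_a$ form an action of $\R^n$ that commutes with every symmetry.

Let $p$ be a point of $M$ and let $\mathfrak h_p$ be the space of vectors $a$ such that $d(a\cdot F)_p=0$. For $a\in\mathfrak h_p$, the Hessian of $a\cdot F$ induces a quadratic form on the symplectic space $\ker (dF_p)/X_p(\R^n)$, whose dimension is $2\dim\mathfrak h_p$. The point $p$ is {\bf non-degenerate} if these forms make up a Cartan subalgebra of the Lie algebra of quadratic forms. In that case, the form determines the vector $a$, for reasons of dimension. Regular points are non-degenerate.

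A {\bf block} is one of the following maps, defined on $\R^2$ or $\R^4$ with its standard symplectic structure:
\begin{itemize}
\item {\bf regular}: $(x,y)\in\R^2\mapsto y$;
\item {\bf elliptic}: $(x,y)\in\R^2\mapsto x^2+y^2$;
\item {\bf hyperbolic}: $(x,y)\in\R^2\mapsto xy$;
\item {\bf focus-focus}: $(x,y)\in\C^2\mapsto \bar x y\in \C=\R^2$.
\end{itemize}
The last three are {\bf singular}. A {\bf model} is a product of blocks $q\colon\R^{2n}\to\R^n$. We denote by $z_b=(x_b,y_b)$ the variables of the block $b$, by $q_b$ the block itself, and by $q_1,\ldots,q_n$ the scalar components of $q$.

\begin{thm}[Eliasson, see \cite{Eliasson:thesis,Eliasson,MZ}]\label{thm:eliasson}
If $p$ is a non-degenerate point of $F$, there are Darboux coordinates centered at $p$ and a model $q$ such that $\{F_i,q_j\}=0$ for all $i,j$. The number of regular blocks of $q$ is the rank of $dF_p$.
\end{thm}

\begin{rem}
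The proof of this theorem is spread over several papers, among them \cite{CdV,VNW}, and the general case is not considered fully documented by all authors; see \cite[Theorem~4.15 and Remark~4.16]{SVN}. We use it only in Lemma~\ref{lem:boxes}. The reader may equally well include its conclusion in the definition of non-degeneracy.
\end{rem}

\subsection{Boxes}
Take $0<\rho\leq e^{-1}$ and $0<\gamma\leq\rho^4$. In the coordinates of Theorem~\ref{thm:eliasson}, a {\bf box} of size $(\rho,\gamma)$ is a product, over the blocks, of the following sets:
\begin{itemize}
\item $\{|x|\leq\rho,\ |y|\leq\gamma\}$ for a regular block;
\item $\{x^2+y^2\leq\gamma\}$ for an elliptic block;
\item $\{0\leq\pm x\leq\rho,\ |y|\leq\rho,\ |xy|\leq\gamma\}$, with a choice of sign, for a hyperbolic block;
\item $\{|x|\leq\rho,\ |y|\leq\rho,\ |\bar xy|\leq\gamma\}$ for a focus-focus block.
\end{itemize}
Each box is the closure of its interior, and the boxes of a given size form together a neighborhood of $p$. The next lemma is a standard complement to Theorem~\ref{thm:eliasson}.

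\begin{lem}\label{lem:boxes}
If $\rho$ and then $\gamma$ are small enough, then on each box $P$ we have $F=g_P\circ q$, where $g_P$ is a diffeomorphism from a neighborhood of $q(P)$ to an open subset of $\R^n$.
\end{lem}

\begin{proof}
Define a section $\tau$ of $q$ block by block: a value $s$ is mapped to $(0,s)$, $(\sqrt s,0)$, $(\pm\rho,\pm s/\rho)$ or $(\rho,s/\rho)$ in the four respective cases. Set $g_P=F\circ\tau$. Since $F$ is invariant under the rotations of each elliptic block, Whitney's theorem on even functions \cite{Whitney} shows that $g_P$ extends smoothly to a neighborhood of $0$.

If $s\in q(P)$ and $s_b\neq 0$ for all singular blocks, the set $P\cap q^{-1}(s)$ is connected, contains $\tau(s)$, and its tangent spaces are spanned by the Hamiltonian vector fields of the $q_j$. Hence $F$ is constant on it. By density, $F=g_P\circ q$ on $P$.

It remains to see that $Dg_P(0)$ is invertible when $\rho$ is small. Restrict $F$ to the subspace where the variables of the regular blocks vanish. Its Taylor polynomials commute with the singular components $q_j$, so this restriction is
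\[
F(p)+\sum_{j\ \mathrm{singular}}A_jq_j+O(|z|^3)
\]
for some vectors $A_j\in\R^n$. For a regular component $q_j=y_j$, set $A_j=\partial F/\partial y_j(p)$. Differentiating $F\circ\tau$, we see that the $j$-th column of $Dg_P(0)$ is $A_j+O(\rho)$. If $a$ is orthogonal to all the $A_j$, then $a\in\mathfrak h_p$ and the associated quadratic form vanishes, so $a=0$. Thus the $A_j$ form a basis.
\end{proof}

\subsection{A finite cover}\label{par:cover}
Assume that $F$ is non-degenerate. Fix a compact set $Q\subset\Omega$ and put $K=F^{-1}(Q)$. Apply Lemma~\ref{lem:boxes} at each point of $K$, and then replace $(\rho,\gamma)$ by $(\rho/2,\gamma/16)$. A finite family $\mathcal P$ of these smaller boxes covers $K$. For $P\in\mathcal P$, choose a smooth map $f_P\colon\R^n\to\R^n$ that coincides with $g_P^{-1}$ near $F(P)$. On $P$,
\begin{equation}\label{eq:qfF}
q=f_P\circ F\qquad\text{and}\qquad dq=Df_P\circ dF,
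\end{equation}
where $Df_P$ and its inverse are bounded.

Let $I$ be the set of pairs made of a box $P\in\mathcal P$ and a scalar component of one of its singular blocks. Each $i\in I$ gives a function $f_i\colon\R^n\to\R$, namely the corresponding component of $f_P$. We call $i$ elliptic if its block is elliptic. If $i$ belongs to the block $b$ of $P$ and $c\in F(P)$, we denote by $s_i=s_i(c)$ the value of $|q_b|$ on $P\cap F^{-1}(c)$. Thus
\begin{equation}\label{eq:si}
|f_i(c)|\leq s_i\leq e^{-4}.
\end{equation}

The non-empty sets $P\cap F^{-1}(c)$ are the {\bf pieces} of the fiber $F^{-1}(c)$. When its $s_i$ do not vanish, a piece is a product of segments, circles, arcs of hyperbola and annuli. It is then connected, it consists of regular points, and its $n$-dimensional volume is bounded independently of $c$.

\subsection{The elliptic locus}
Let $E$ be the set of points $p$ for which there exists $a\in\mathfrak h_p$ such that the Hessian of $a\cdot F$ is non-zero and semi-definite on $\ker (dF_p)$. This set is invariant under all symmetries. Fix a Riemannian metric on $M$ and put $d(p)=\min(1,\mathrm{dist}(p,E))$.

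\begin{lem}\label{lem:elliptic}
On a box $P\in\mathcal P$, we have $d\asymp\min_b|z_b|$, where $b$ runs over the elliptic blocks. If there is no elliptic block, then $d\asymp 1$ on $P$.
\end{lem}

\begin{proof}
Let $p$ be a point of one of the larger boxes given by Lemma~\ref{lem:boxes}. The maps $F$ and $g_P\circ q$ have the same $2$-jet at $p$. Hence the Hessians in the definition of $E$, restricted to $\ker (dF_p)$, are the linear combinations of the components of the singular blocks for which $z_b(p)=0$. One of them is non-zero and semi-definite if and only if one of these blocks is elliptic. So, on a neighborhood of each box of $\mathcal P$, the set $E$ is the union of the subspaces $\{z_b=0\}$ with $b$ elliptic.
\end{proof}

\section{Sums of Jacobians}\label{sec:jacobians}

The number of regular preimages of a point under a smooth map is in general unbounded. We show that it becomes bounded when each preimage is weighted by the Jacobian. The method, polynomial approximation followed by B\'ezout's theorem, is the one of Yomdin's quantitative Sard theorem \cite{Yomdin}.

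\begin{lem}\label{lem:jacobians}
Let $f\colon\R^n\to\R^n$ be smooth and let $Q\subset\R^n$ be compact. Then
\[
\sup_{y\in\R^n}\ \sum_{c\in Q,\ f(c)=y}|\det Df(c)|<+\infty .
\]
\end{lem}

\begin{proof}
Fix $y$; the constants below do not depend on it. For small $s>0$, let $A_s$ be the set of points $c\in Q\cap f^{-1}(y)$ at which the least singular value of $Df$ is $\geq s$. There is a constant $\kappa>0$ such that $\|Df-Df(c)\|\leq s/4$ on the ball of radius $\kappa s$ centered at any $c\in Q$. If $c\in A_s$, then $f$ is injective on this ball, so the points of $A_s$ are $\kappa s$-separated.

Cover $Q$ by $O(s^{-1/2})$ cubes of side $s^{1/(2n)}$. Given such a cube, let $\tilde f$ be the Taylor polynomial of degree $6n$ of $f$ at its center. On the concentric cube which is three times larger, $\|f-\tilde f\|_{\mathcal C^1}=O(s^3)$. If $c$ is a point of $A_s$ in the original cube, the map
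\[
c'\mapsto c'-Df(c)^{-1}(\tilde f(c')-y)
\]
is $\frac12$-Lipschitz on the ball of radius $\kappa s/3$ around $c$, and it moves $c$ by $O(s^2)$. Hence this ball contains a non-degenerate solution of $\tilde f=y$. These balls are disjoint, and there are at most $(6n)^n$ non-degenerate solutions by B\'ezout's theorem. Therefore $|A_s|=O(s^{-1/2})$.

On $A_s\setminus A_{2s}$ we have $|\det Df|=O(s)$, so these points contribute $O(s^{1/2})$. We conclude by summing over dyadic values of $s$.
\end{proof}

\begin{cor}\label{cor:jacobians}
Let $f_1,\ldots,f_m$ be smooth functions on $\R^n$, with $m\leq n$, and let $Q\subset \R^n$ be compact. There is a constant $C$ such that, for every measurable function $\chi\geq 0$ on $\R$,
\[
\int_Q|df_1\wedge\cdots\wedge df_m|^2\prod_{i=1}^m\chi(f_i)\leq C\left(\int_\R\chi\right)^m .
\]
\end{cor}

\begin{proof}
The function $|df_1\wedge\cdots\wedge df_m|^2$ is the sum of the $(\det Df)^2$, where $f$ runs over the maps obtained by completing $(f_1,\ldots,f_m)$ with $n-m$ coordinate functions. For each of them, the area formula gives
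\[
\int_Q(\det Df)^2\prod_{i=1}^m\chi(f_i)=\int_{f(Q)}\ \prod_{i=1}^m\chi(y_i)\sum_{c\in Q,\ f(c)=y}|\det Df(c)|\,dy .
\]
Since $f(Q)$ is bounded, the result follows from Lemma~\ref{lem:jacobians}.
\end{proof}

\section{Upper bound on the volumes of graphs}\label{sec:volume}

Endow $M$ with the metric $\omega(\cdot,J\cdot)$ given by a compatible almost complex structure. If $\psi$ is a diffeomorphism and $K\subset M$ is compact, the {\bf volume of the graph} of $\psi$ above $K$ is
\begin{equation}
\vol(\psi;K)=\int_KV_\psi,\qquad V_\psi=\det(\Id+D\psi^{*}D\psi)^{1/2}.
\end{equation}

\begin{thm}\label{thm:volume}
Let $F$ be a non-degenerate integrable system on a symplectic manifold of dimension $2n$. Let $\varphi$ be a symmetry of $F$ and let $K$ be a compact set.
\begin{enumerate}
\item There is a constant $C$ such that $\vol(\varphi^k;K)\leq C(k\log k)^n$ for all $k\geq2$.
\item For every $\delta\in(0,1]$ there is a constant $C_\delta$ with the following property. For all $k\geq 2$, there exists a smooth function $h$ on $\R^n$ such that
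\[
|h|\leq n\delta,\qquad |\nabla h|\leq\sqrt{nk},\qquad \vol(\Phi^h\circ\varphi^k;K)\leq C_\delta\, k^n .
\]
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. Enlarging $K$, we assume that $K=F^{-1}(Q)$ with $Q$ compact, and we use the notation of \S~\ref{par:cover}.

\subsection{The shear of a symmetry}
At a regular point $x$, let $G(x)$ be the Gram matrix of the gradients of the $F_i$, and put
\begin{equation}
N=G^{-1},\qquad \Delta=(\det G)^{1/2},\qquad Y(u)=\sum_i(Nu)_i\nabla F_i\quad(u\in\R^n).
\end{equation}
Thus $Y(u)$ is the shortest vector such that $dF(Y(u))=u$. The images of $X$ and $Y$ are orthogonal Lagrangian subspaces, and
\[
|X(a)|^2=a\cdot Ga,\qquad |Y(u)|^2=u\cdot Nu,\qquad \omega(X(a),Y(u))=-a\cdot u,
\]
with the convention $\omega(X_H,\cdot)=-dH$.

A symmetry $\psi$ preserves $dF$ and the vector fields $X(a)$. So there is a matrix $\sigma_\psi(x)$, the {\bf shear} of $\psi$, such that
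\begin{equation}
D\psi\,(Y_x(u))=Y_{\psi(x)}(u)+X_{\psi(x)}(\sigma_\psi(x)u).
\end{equation}
This matrix is symmetric because $\psi$ is symplectic, and it is a cocycle:
\begin{equation}\label{eq:cocycle}
\sigma_{\psi'\circ\psi}=\sigma_{\psi'}\circ\psi+\sigma_\psi .
\end{equation}
We write $\sigma_a$ for the shear of $\Phi_a$. Since $\Phi^h(x)=\Phi_{\nabla h(F(x))}(x)$, we have
\begin{equation}\label{eq:shear-h}
\sigma_{\Phi^h}=\sigma_{\nabla h(c)}+\Hess h(c)\qquad\text{on }F^{-1}(c).
\end{equation}

Suppose that $D\psi$ and its inverse have norm at most $C$ on $K$. Then $G\circ\psi\geq C^{-2}G$, so $N\circ\psi\leq C^2N$. Since $|u\cdot\sigma_\psi u|=|\omega(D\psi(Y(u)),Y(u))|$, we get
\begin{equation}\label{eq:one-step}
\pm\sigma_\psi\leq C^2N .
\end{equation}

\begin{lem}\label{lem:determinant}
If $\psi$ is a symmetry and $x$ is a regular point, then
\[
V_\psi(x)=\Delta(x)\,\Delta(\psi(x))\,\bigl|\det\bigl(N(x)+N(\psi(x))+\ii\,\sigma_\psi(x)\bigr)\bigr| .
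\]
\end{lem}

\begin{proof}
Write $G$, $N$, $\sigma$ for the values at $x$, and $G'$, $N'$ for the values at $\psi(x)$. Put $S=N+N'$. The map $(a,u)\mapsto X(a)+Y(u)$ preserves volumes, so $V_\psi(x)^2$ is the determinant of the quadratic form
\[
a\cdot Ga+(a+\sigma u)\cdot G'(a+\sigma u)+u\cdot Su .
\]
For $u$ fixed, its minimum with respect to $a$ is $u\cdot(S+\sigma S^{-1}\sigma)u$. Hence this determinant is $\det(G+G')\det(S+\sigma S^{-1}\sigma)$. It remains to use the identities $G+G'=GSG'$ and $S+\sigma S^{-1}\sigma=(S+\ii\sigma)S^{-1}(S-\ii\sigma)$.
\end{proof}

Each connected component $T$ of a regular fiber is an orbit of $\R^n$, hence a torus $\R^n/\Lambda$. We denote by $\langle\cdot\rangle_T$ the average with respect to its invariant probability measure.

\begin{lem}\label{lem:coboundary}
On each such torus $T$ there is a unique continuous map $B$, with values in symmetric matrices and with $\langle B\rangle_T=0$, such that
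\begin{equation}\label{eq:B}
\sigma_a=\langle\sigma_a\rangle_T+B\circ\Phi_a-B\qquad\text{for all }a\in\R^n.
\end{equation}
Moreover, every symmetry $\psi$ satisfies $\sigma_\psi=\langle\sigma_\psi\rangle_T+B\circ\psi-B$ on $T$.
\end{lem}

\begin{proof}
Since $\psi$ commutes with $\Phi_a$, Equation~\eqref{eq:cocycle} gives
\begin{equation}\label{eq:commute}
\sigma_\psi\circ\Phi_a-\sigma_\psi=\sigma_a\circ\psi-\sigma_a .
\end{equation}
Taking $\psi=\Phi_\lambda$ with $\lambda\in\Lambda$, we see that $\sigma_\lambda$ is constant on $T$. So $\sigma_a-\langle\sigma_a\rangle_T$ is a cocycle that vanishes for $a\in\Lambda$. As $\R^n/\Lambda$ acts simply transitively on $T$, it is a coboundary, and this defines $B$.

For a general $\psi$, the average of~\eqref{eq:commute} gives $\langle\sigma_a\rangle_{\psi(T)}=\langle\sigma_a\rangle_T$. Then~\eqref{eq:B} and~\eqref{eq:commute} show that $\sigma_\psi-B\circ\psi+B$ is invariant under all $\Phi_a$. It is therefore constant on $T$, and equal to its average.
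\end{proof}

\subsection{Estimates along the orbit of a torus}\label{par:torus}
Let $L\geq 8$. We say that $c\in Q$ is {\bf $L$-good} if $|f_i(c)|\geq e^{-L}$ for every index $i\in I$ whose box intersects $F^{-1}(c)$. Such a value is regular.

Fix an $L$-good value $c$ and a component $T$ of $F^{-1}(c)$. Let $Z$ be the union of the tori $\varphi^j(T)$ for $j\geq0$. These tori have the same lattice $\Lambda$, and each of them is a union of pieces. Let $I_Z\subset I$ be the set of indices whose box intersects $Z$. For $i\in I_Z$, we have $\ell(s_i)\leq L$. Put
\begin{equation}
w_i=\frac1{s_i}\ \text{ if $i$ is elliptic},\qquad w_i=\frac{1}{s_i\,\ell(s_i)}\ \text{ otherwise},
\end{equation}
and define a positive matrix $R$ by
\begin{equation}
R=\Id+\sum_{i\in I_Z}w_i\,df_i(c)\otimes df_i(c).
\end{equation}
The constants in the next three lemmas do not depend on $L$, $c$ or $T$.

\begin{lem}\label{lem:R}
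On every torus $T'\subset Z$ we have
\[
N\lesssim LR,\qquad \langle N\rangle_{T'}\lesssim R,\qquad \pm B\lesssim LR .
\]
\end{lem}

\begin{proof}
Consider a piece $P\cap F^{-1}(c)$ contained in $T'$. For a singular block $b$, all singular values of $dq_b$ are comparable to $|z_b|$. Solving the equation $dq(\xi)=Df_P(c)u$ block by block, and using~\eqref{eq:qfF}, we obtain
\begin{equation}\label{eq:N}
N\lesssim\Id+\sum_{b}\frac{1}{|z_b|^2}\sum_{i\in b}df_i\otimes df_i
\end{equation}
on this piece, where $b$ runs over the singular blocks of $P$. Since $|z_b|^2\geq s_i$ and $1/s_i\leq Lw_i$, the first inequality follows.

\smallskip
{\sl Averages.} On the piece, the invariant measure of $T'$ is proportional to the product of the invariant measures of the blocks. For an elliptic block, $|z_b|^2=s_i$. For a hyperbolic or focus-focus block, the parameter $v=\log|x_b|$ is uniformly distributed in an interval of length $\log(\rho^2/s_i)\geq\ell(s_i)/2$, and
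\begin{equation}\label{eq:zb}
|z_b|^2=e^{2v}+s_i^2e^{-2v}.
\end{equation}
The integral of $|z_b|^{-2}$ over $v\in\R$ is $\pi/(4s_i)$. So the mean of $N$ on the piece is $\lesssim R$. The torus $T'$ is covered by at most $|\mathcal P|$ pieces, each of measure $\leq1$, and this gives the second inequality.

\smallskip
{\sl Oscillation of $B$.} We join a point $x$ of the piece to the point $\tau(f_P(c))$, where $\tau$ is the section of the box $P$ described in the proof of Lemma~\ref{lem:boxes}. We use the flows of the $q_j$, and we stay in the piece. In a first step, we adjust the coordinates $x_b$ of the regular blocks and the angles of the elliptic and focus-focus blocks. In each of the following steps, we replace $v$ by $\min(v+1,\log\rho)$, simultaneously in all hyperbolic and focus-focus blocks.

We get points $x_0=x,x_1,\ldots,x_m$ with $m\lesssim L$. By~\eqref{eq:qfF}, $x_{j+1}=\Phi_{a_j}(x_j)$ with $|a_j|\lesssim1$. By~\eqref{eq:zb}, the sum $\sum_j|z_b(x_j)|^{-2}$ is $\lesssim L+1/s_i$ for a hyperbolic or focus-focus block, and it is $\lesssim L/s_i$ for an elliptic one. Thus~\eqref{eq:N} gives $\sum_jN(x_j)\lesssim LR$. From~\eqref{eq:B} and~\eqref{eq:one-step}, we deduce that
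\[
\pm\bigl(B(x_m)-B(x_0)\bigr)\lesssim\sum_{j<m}\bigl(N(x_j)+\langle N\rangle_{T'}\bigr)\lesssim LR .
\]
Since $T'$ is connected, any two of its points $x$, $x'$ are linked by a chain of at most $|\mathcal P|$ pieces. Hence $\pm(B(x)-B(x'))\lesssim LR$, and we average with respect to $x'$.
\end{proof}

The weights $w_i$ are not integrable functions of $s_i$. The factor $\Delta\circ\psi$ of Lemma~\ref{lem:determinant} will make up for this, pointwise for the elliptic indices and on average for the others.

\begin{lem}\label{lem:Delta-elliptic}
If $i\in I_Z$ is elliptic, then $\Delta\lesssim s_i^{1/2}$ everywhere on $Z$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:elliptic}, the function $d$ varies by a bounded factor on each piece. Also, $d\circ\varphi\asymp d$ on $K$, because $\varphi$ preserves $E$. Any two pieces of $Z$ are linked by a chain of at most $|\mathcal P|$ pieces in which consecutive terms intersect, possibly after applying $\varphi$ to one of them. So $d$ varies by a bounded factor on the whole set $Z$. On the piece that carries $i$ we have $d\lesssim s_i^{1/2}$. Finally, on any box, $\Delta\lesssim 1$ and $\Delta\lesssim|z_b|$ for each singular block $b$, so $\Delta\lesssim d$.
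\end{proof}

\begin{lem}\label{lem:Delta-average}
If $i\in I_Z$ is not elliptic, then for all $y\in Z$ and $\nu\geq1$,
\[
\frac{1}{\nu^n}\int_{[-\nu,\nu]^n}\Delta(\Phi_a(y))\,da\lesssim\frac1\nu+\frac1{\ell(s_i)} .
\]
\end{lem}

\begin{proof}
The integrand is the Jacobian of the map $a\mapsto\Phi_a(y)$, and the torus containing $y$ has bounded $n$-dimensional volume. Hence the integral is $\lesssim|\Lambda_\nu|$, where $\Lambda_\nu=\Lambda\cap[-2\nu,2\nu]^n$.

The norms of the non-zero elements of $\Lambda$ are uniformly bounded from below, because a $\mathcal C^1$-small vector field has no non-constant orbit of period $1$ in $K$. So $|\Lambda_\nu|\lesssim\nu^{n-1}$ if $\Lambda_\nu$ is contained in a hyperplane. Otherwise, the Voronoi cells of $\Lambda$ have diameter $\lesssim\nu$, and $|\Lambda_\nu|\lesssim\nu^n/\covol(\Lambda)$.

Now, $\covol(\Lambda)$ is at least the measure, for $da$, of the piece that carries $i$. By~\eqref{eq:qfF}, this measure is comparable to a product over the blocks. All factors of this product are bounded from below, and one of them is at least $\ell(s_i)/2$.
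\end{proof}

\subsection{Proof of Theorem~\ref{thm:volume}}
Fix $k\geq2$ and $\delta\in(0,1]$. Consider the functions
\begin{equation}\label{eq:h}
h(c)=\sum_{j=1}^n\left(u_j\sin(\sqrt k\,c_j)+u'_j\cos(\sqrt k\,c_j)\right),
\end{equation}
where each pair $(u_j,u'_j)$ lies in the disk of radius $\delta$. They satisfy $|h|\leq n\delta$, $|\nabla h|\leq\sqrt{nk}$ and $\|\Hess h\|\leq k$. Put $\psi=\Phi^h\circ\varphi^k$.

We prove both assertions together. For the first one, we take $h=0$ and $\theta=0$. For the second one, we take $\theta=1/(2n)$, we choose the pairs $(u_j,u_j')$ at random, independently and uniformly, and we allow the constants to depend on $\delta$. In both cases, $\E$ denotes the expectation.

\smallskip
{\sl Step 1.-- The bad values.} There is a constant $C_0\geq 2$ such that $V_\psi\leq e^{C_0k}$ on $K$. Set $L=2C_0k$, and let $A\subset Q$ be the set of values that are not $L$-good. Since the $g_P$ are diffeomorphisms, the Lebesgue measure of $A$ is $\lesssim e^{-L}$.

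The image under $q$ of the Lebesgue measure of a box has a square integrable density: this density is bounded for a regular or elliptic block, and it is a multiple of $\log(\rho^2/|s|)$ for the other ones. By the Cauchy--Schwarz inequality, $F^{-1}(A)$ has volume $\lesssim e^{-L/2}$. Therefore
\begin{equation}\label{eq:bad}
\int_{F^{-1}(A)}V_\psi\lesssim1 .
\end{equation}

\smallskip
{\sl Step 2.-- A pointwise bound.} Let $x$ be a point such that $c=F(x)$ is $L$-good. Let $T$ be the torus containing $x$, and define $Z$ and $R$ as in \S~\ref{par:torus}. By~\eqref{eq:cocycle} and~\eqref{eq:shear-h},
\[
\langle\sigma_\psi\rangle_T=\sum_{j=0}^{k-1}\langle\sigma_\varphi\rangle_{\varphi^j(T)}+\langle\sigma_{\nabla h(c)}\rangle_{\varphi^k(T)}+\Hess h(c).
\]
The average of $\sigma_a$ is additive in $a$, and $\nabla h(c)$ is a sum of $O(k)$ vectors of norm $\leq 1$. So~\eqref{eq:one-step} and Lemma~\ref{lem:R} give $\pm\langle\sigma_\psi\rangle_T\lesssim kR$. From Lemmas~\ref{lem:coboundary} and~\ref{lem:R}, we then obtain
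\[
\pm\sigma_\psi(x)\lesssim kR\qquad\text{and}\qquad N(x)+N(\psi(x))\lesssim kR .
\]
After multiplication by $R^{-1/2}$ on both sides, the matrix of Lemma~\ref{lem:determinant} has norm $\lesssim k$. Hence
\begin{equation}\label{eq:pointwise}
V_\psi(x)\lesssim k^n\,\Delta(x)\,\Delta(\psi(x))\,\det R .
\end{equation}
For $J\subset I$, write $df_J$ for the wedge product of the $df_i$ with $i\in J$. The Cauchy--Binet formula gives
\begin{equation}\label{eq:binet}
\det R=\sum_{J\subset I_Z,\ |J|\leq n}|df_J(c)|^2\prod_{i\in J}w_i ,
\end{equation}
where the empty set contributes $1$.

\smallskip
{\sl Step 3.-- The factor $\Delta(\psi(x))$.} This factor is bounded. By Lemma~\ref{lem:Delta-elliptic}, it is $\lesssim s_i^{1/2}$ for every elliptic $i\in I_Z$.

When $h$ is random, the vector $\nabla h(c)$ lies in $[-\sqrt k,\sqrt k]^n$, and the density of its law is at most $(\delta\sqrt k)^{-n}$. Apply Lemma~\ref{lem:Delta-average} with $y=\varphi^k(x)$ and $\nu=\sqrt k$. Since $\ell(s_i)\lesssim k$, we get $\E\,\Delta(\psi(x))\lesssim\ell(s_i)^{-1/2}$ for every non-elliptic $i\in I_Z$.

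Taking the geometric mean of $n$ of these bounds, we find in both cases
\begin{equation}\label{eq:gain}
\E\,\Delta(\psi(x))\prod_{i\in J}w_i\lesssim\prod_{i\in J}\frac{1}{s_i\,\ell(s_i)^{1+\theta}}
\end{equation}
for all $J\subset I_Z$ with $|J|\leq n$. For the elliptic indices, we used the inequality $s^{1/(2n)}\lesssim\ell(s)^{-1-\theta}$.

\smallskip
{\sl Step 4.-- Integration.} Set $\chi(s)=|s|^{-1}\ell(|s|)^{-1-\theta}$ if $e^{-L}\leq|s|\leq e^{-4}$, and $\chi(s)=0$ otherwise. This function decreases on $[e^{-L},e^{-4}]$, so~\eqref{eq:si} gives $\chi(s_i)\leq\chi(f_i(c))$ for $i\in I_Z$. From~\eqref{eq:pointwise}, \eqref{eq:binet} and~\eqref{eq:gain}, we deduce that $\E\,V_\psi\lesssim k^n\Delta\cdot(\Theta\circ F)$ above the $L$-good values, where
\[
\Theta=\sum_{J\subset I,\ |J|\leq n}|df_J|^2\prod_{i\in J}\chi(f_i).
\]
The function $\Delta$ is the Jacobian of $F$, and the fibers above $L$-good values have bounded $n$-dimensional volume. The coarea formula, Equation~\eqref{eq:bad} and Corollary~\ref{cor:jacobians} give
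\[
\E\,\vol(\psi;K)\lesssim 1+k^n\int_Q\Theta\lesssim k^n\left(1+\int_\R\chi\right)^n .
\]
If $\theta=0$, then $\int\chi=2\log(L/4)\lesssim\log k$, and we get the first assertion. If $\theta>0$, then $\int\chi$ is bounded independently of $k$, so some function $h$ of the family~\eqref{eq:h} satisfies the second assertion. \qed

\medskip
\begin{center}
{\bf Part II.-- Barcodes and geodesic flows}
\end{center}

\section{Hamiltonian diffeomorphisms}\label{sec:hamiltonian}

Let $M$ be a closed monotone symplectic manifold. As in \cite{CGG}, the barcode of a Hamiltonian diffeomorphism is the one of its Floer complex, all free homotopy classes of loops being taken into account.

\begin{thm}\label{thm:hamiltonian}
Let $M$ be a closed monotone symplectic manifold of dimension $2n$. Let $\varphi$ be a Hamiltonian diffeomorphism of $M$ such that $F\circ\varphi=F$ for some non-degenerate integrable system $F$. For every $\varepsilon>0$, there is a constant $C_\varepsilon$ such that $\bars(\varphi^k)\leq C_\varepsilon k^n$ for all $k\geq1$.
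\end{thm}

The only property of barcodes that we need is the following consequence of their stability \cite[Remark~2.2 and Section~3]{CGG}: {\sl if $\psi'$ is a Hamiltonian diffeomorphism whose fixed points are non-degenerate, and if its Hofer distance to $\psi$ is less than $\varepsilon/4$, then $\psi'$ has at least $\bars(\psi)$ fixed points.}

\subsection{From volumes to fixed points}
The next lemma is the Crofton inequality for the tomographs of \cite{CGG}. We include the argument because we shall also use it on a non-compact manifold.

\begin{lem}\label{lem:crofton}
Let $K$ be a compact subset of a symplectic manifold, and let $\delta>0$. There are a constant $C$ and a family of Hamiltonians $G_w$, supported in a fixed compact set and with $\|G_w\|_{\mathcal C^1}\leq\delta$, whose time one maps $\tau_w$ have the following property. For every diffeomorphism $\psi$ preserving $K$, there is a parameter $w$ such that $\tau_w\circ\psi$ has at most $C\,\vol(\psi;K)$ fixed points in $K$, all of them non-degenerate.
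\end{lem}

\begin{proof}
Choose compactly supported functions $G_1,\ldots,G_m$ whose differentials span the cotangent space at each point of $K$. Put $G_w=\sum w_jG_j$, with $w$ in a closed ball $\mathbb B\subset\R^m$ centered at $0$. If $\mathbb B$ is small, the map $\Psi(w,x)=(\tau_w(x),x)$ is a submersion near $\mathbb B\times K$.

Let $\Gamma$ be the graph of $\psi$ above $K$. By compactness and the coarea formula, the $m$-dimensional volume of $\Psi^{-1}(\Gamma)$ is at most a constant times the volume of $\Gamma$, and this constant does not depend on $\psi$. The fiber of the projection $\Psi^{-1}(\Gamma)\to\mathbb B$ above $w$ is in bijection with the set of fixed points of $\tau_w\circ\psi$ in $K$. This projection does not increase volumes, so the average number of these fixed points is $\lesssim\vol(\psi;K)$. By Sard's theorem, they are non-degenerate for almost every $w$.
\end{proof}

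\subsection{Proof of Theorem~\ref{thm:hamiltonian}}
Choose $\delta\in(0,1]$ with $2(n+1)\delta<\varepsilon/4$, and let $k\geq2$. Let $h$ be given by Theorem~\ref{thm:volume}(2) for $K=M$, and apply Lemma~\ref{lem:crofton} to $\Phi^h\circ\varphi^k$. We obtain a Hamiltonian diffeomorphism $\tau_w\circ\Phi^h\circ\varphi^k$ with $O(k^n)$ fixed points, all non-degenerate. Its Hofer distance to $\varphi^k$ is at most $2\delta+2n\delta<\varepsilon/4$. Hence $\bars(\varphi^k)=O(k^n)$. \qed

\section{Reeb flows}\label{sec:reeb}

Let $(\Sigma,\alpha)$ be a closed contact manifold of dimension $2n-1\geq3$. Its symplectization is $M=\Sigma\times(0,+\infty)$ with the form $d(r\alpha)$, and the Hamiltonian flow of $r$ is the Reeb flow on each level. We say that the Reeb flow is {\bf integrable with non-degenerate singularities} if there is a non-degenerate integrable system on $M$ whose components commute with $r$. In the usual examples these components are homogeneous, but we do not need this.

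\begin{thm}\label{thm:reeb}
Let $W$ be a Liouville domain of dimension $2n\geq 4$. Assume that the Reeb flow on $\partial W$ is integrable with non-degenerate singularities. For every $\varepsilon>0$, there is a constant $C_\varepsilon$ such that $\bars(W;t)\leq C_\varepsilon t^n$ for all $t\geq1$.
\end{thm}

\begin{eg}
Let $W$ be the unit cotangent disk bundle of the flat torus $\R^n/\Z^n$. The momenta form an integrable system with no singular point. Each class $m\in\Z^n$ contributes an infinite bar that starts at $|m|$, so $\bars(W;t)\gtrsim t^n$. Thus the degree $n$ cannot be lowered in Theorem~\ref{thm:reeb}. The symmetry $(x,p)\mapsto(x+p,p)$ shows that the power $k^n$ cannot be lowered in Theorem~\ref{thm:volume}(1) either.
\end{eg}

\subsection{Symplectic homology}
Set $\Sigma=\partial W$. The completion $\widehat W$ of $W$ contains the symplectization $M$, and its Liouville form $\lambda$ is equal to $r\alpha$ there. The action of a path $x(s)$, $0\leq s\leq 1$, for a Hamiltonian $H$ is $\int x^*\lambda-\int H\,ds$.

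Fix a smooth function $H$ on $\widehat W$ that vanishes on $W$ and is equal to $\eta(r)$ for $r\geq1$, where $\eta''>0$ on $(1,2)$ and $\eta'=4$ on $[2,+\infty)$. The action of an orbit of $H$ is given by the function $\mathcal A=r\eta'(r)-\eta(r)$, extended by $0$ on $W$. Define $\mathfrak a\colon[0,4]\to\R$ by $\mathfrak a(\eta'(r))=\mathcal A(r)$. Then $\mathfrak a(0)=0$ and $1\leq\mathfrak a'\leq2$. Call $t>0$ {\bf admissible} if $4t$ is not the period of a closed Reeb orbit; such numbers are dense. We use two standard facts, for admissible $t$.
\begin{enumerate}
\item[(a)] For $s\leq 4t$, there are isomorphisms $\mathrm{SH}^s(W)\simeq \mathrm{HF}^{\,t\mathfrak a(s/t)}(tH)$ between filtered symplectic and Floer homology, and they commute with the persistence maps \cite[Theorem~3.5]{CGGM}.
\item[(b)] If $H'-tH$ has compact support, the barcodes of $H'$ and $tH$ are at bottleneck distance at most $\sup|H'-tH|$. If the $1$-periodic orbits of $H'$ with action in a given compact interval are non-degenerate, their number bounds the number of bars of $H'$ that start in the interior of this interval (see \cite{PRSZ}).
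\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:reeb}}
We may assume $\varepsilon\leq1$. Let $t$ be a large admissible number, and let $m(t)$ be the number of bars of $W$ of length $>\varepsilon$ that start in $[t,2t]$. It suffices to prove that $m(t)\lesssim t^n$. Indeed, $\bars(W;t)$ is finite for every $t$, and we can sum this bound over a sequence of admissible numbers $t_j$ such that $3/2\leq t_{j+1}/t_j\leq2$.

By (a), the barcode of $tH$ has at least $m(t)$ bars of length $>\varepsilon$ that start in $[t\mathfrak a(1),t\mathfrak a(2)]$.

\smallskip
{\sl Step 1.-- A perturbation with few fixed points.} Put $K=\{1\leq r\leq2\}$ and choose $\delta$ such that $(n+1)\delta<\varepsilon/4$. Let $F$ be the integrable system. The flow $\varphi^s$ of $H$ acts on $M$ by symmetries of $F$. Apply Theorem~\ref{thm:volume}(2) to $\varphi^1$ and $k=\lfloor t\rfloor$. Since the derivative of $\varphi^{t-k}$ is bounded on $K$, we get a function $h$ such that
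\[
|h|\leq n\delta,\qquad |\nabla h|\leq\sqrt{nt},\qquad \vol(\Phi^h\circ\varphi^t;K)\lesssim t^n .
\]
Fix a function $\zeta(r)$, with values in $[0,1]$ and support in $(1/2,3)$, which is equal to $1$ near $[1,2]$. Let $\psi^s$ be the flow of
\[
H_1=tH+\zeta(r)\,h\circ F
\]
on $\widehat W$. It preserves $r$, and $\psi^1=\Phi^h\circ\varphi^t$ near $K$. By Lemma~\ref{lem:crofton}, there is a parameter $w$ such that $\tau_w\circ\psi^1$ has $O(t^n)$ fixed points in $K$, all non-degenerate.

Let $\tau_w^s$ be the flow of $G_w$. The isotopy $\psi^s\circ\tau^s_w$ is generated by
\[
H'=H_1+G_w\circ\psi^{-s}.
\]
The difference $H'-tH$ has compact support, and $|H'-tH|<\varepsilon/4$. The $1$-periodic orbits of $H'$ correspond to the fixed points $y$ of $\tau_w\circ\psi^1$, the initial point of the orbit being $\tau_w^{-1}(y)$.

\smallskip
{\sl Step 2.-- Actions.} The action is additive under the composition of Hamiltonian isotopies. So the action of the orbit given by $y$ is the sum of the action of an orbit of $G_w$, which is bounded, and the action of the path $\psi^s(y)$ for $H_1$. The $\mathcal C^1$ norm of $\zeta\,h\circ F$ is $O(\sqrt t)$. Hence this sum is
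\[
t\,\mathcal A(y)+O(\sqrt t),
\]
uniformly in $y$. Outside $K$, the function $\mathcal A$ takes only the values $0$ and $\mathfrak a(4)$. Thus, when $t$ is large, every orbit with action in $[t\mathfrak a(1)-1,t\mathfrak a(2)+1]$ comes from a point $y$ of $K$. These orbits are non-degenerate and there are $O(t^n)$ of them. By (b), $m(t)\lesssim t^n$. \qed

\subsection{Geodesic flows}\label{par:geodesic}
The geodesic flow of a closed Riemannian manifold $S$ is a Reeb flow, and the symplectization is the complement of the zero section in $T^*S$, with $r=|p|$. For $x$ and $y$ in $S$, let $n_t(x,y)$ be the number of geodesic arcs of length $\leq t$ from $x$ to $y$.

\begin{cor}
Let $S$ be a closed connected Riemannian manifold of dimension $n\geq 2$ whose geodesic flow is integrable with non-degenerate singularities. Then
\[
\int_{S\times S}n_t(x,y)\,dx\,dy\lesssim(t\log t)^n\qquad\text{for }t\geq2 .
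\]
The group $\pi_1(S)$ is virtually nilpotent, and its degree of growth is at most $n$. If $S$ is aspherical, $\pi_1(S)$ is virtually abelian.
\end{cor}

\begin{proof}
Let $\varphi$ be the time one map of $|p|^2/2$, let $K=\{1\leq|p|\leq2\}$, and let $\pi\colon T^*S\to S$ be the projection. The preimages of $(x,y)$ under the map $(\pi,\pi\circ\varphi^k)\colon K\to S\times S$ are the geodesic arcs from $x$ to $y$ with length in $[k,2k]$. The Jacobian of this map is $\lesssim V_{\varphi^k}$. The inequality follows from the area formula and Theorem~\ref{thm:volume}(1), by summing over the powers of $2$.

Every homotopy class of paths from $x$ to $y$ contains a geodesic of minimal length. So the balls of radius $t$ in $\pi_1(S)$ have $O((t\log t)^n)$ elements. By Gromov's theorem \cite{Gromov}, $\pi_1(S)$ has a torsion-free nilpotent subgroup of finite index. If $d_j$ is the rank of the $j$-th quotient of its lower central series, the degree of growth is $\sum jd_j$ (see \cite{Bass}); hence $\sum jd_j\leq n$. When $S$ is aspherical, $\sum d_j=n$, so $d_j=0$ for all $j\geq2$.
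\end{proof}

\subsection{Two questions}

\begin{que}
Is the logarithmic factor necessary in Theorem~\ref{thm:volume}(1)?
\end{que}

\begin{que}
Do Theorems~\ref{thm:hamiltonian} and~\ref{thm:reeb} hold, with the same degree, for smooth systems that also have parabolic singularities?
\end{que}

\begin{thebibliography}{99}

\bibitem{BG}
E.~Barut and V.~L.~Ginzburg,
\emph{Barcode growth for toric-integrable Hamiltonian systems},
arXiv:2503.08922.

\bibitem{Bass}
H.~Bass,
\emph{The degree of polynomial growth of finitely generated nilpotent groups},
Proc. London Math. Soc. (3) \textbf{25} (1972), 603--614.

\bibitem{BT}
A.~V.~Bolsinov and I.~A.~Taimanov,
\emph{Integrable geodesic flows with positive topological entropy},
Invent. Math. \textbf{140} (2000), 639--650.

\bibitem{CGG}
E.~\c{C}ineli, V.~L.~Ginzburg and B.~Z.~G\"urel,
\emph{Topological entropy of Hamiltonian diffeomorphisms: a persistence homology and Floer theory perspective},
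arXiv:2111.03983.

\bibitem{CGGM}
E.~\c{C}ineli, V.~L.~Ginzburg, B.~Z.~G\"urel and M.~Mazzucchelli,
\emph{On the barcode entropy of Reeb flows},
arXiv:2401.01421.

\bibitem{Topics}
E.~\c{C}ineli, V.~L.~Ginzburg, B.~Z.~G\"urel and M.~Mazzucchelli,
\emph{Topics in symplectic dynamics: barcode entropy},
arXiv:2605.25965.

\bibitem{CdV}
Y.~Colin de Verdi\`ere and J.~Vey,
\emph{Le lemme de Morse isochore},
Topology \textbf{18} (1979), 283--293.

\bibitem{Eliasson:thesis}
L.~H.~Eliasson,
\emph{Hamiltonian systems with Poisson commuting integrals},
Ph.D. thesis, University of Stockholm, 1984.

\bibitem{Eliasson}
L.~H.~Eliasson,
\emph{Normal forms for Hamiltonian systems with Poisson commuting integrals -- elliptic case},
Comment. Math. Helv. \textbf{65} (1990), 4--35.

\bibitem{FLS}
E.~Fender, S.~Lee and B.~Sohn,
\emph{Barcode entropy for Reeb flows on contact manifolds with Liouville fillings},
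arXiv:2305.04770.

\bibitem{Gromov}
M.~Gromov,
\emph{Groups of polynomial growth and expanding maps},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--73.

\bibitem{MZ}
E.~Miranda and N.~T.~Zung,
\emph{Equivariant normal form for nondegenerate singular orbits of integrable Hamiltonian systems},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 819--839.

\bibitem{Paternain}
G.~P.~Paternain,
\emph{On the topology of manifolds with completely integrable geodesic flows II},
J. Geom. Phys. \textbf{13} (1994), 289--298.

\bibitem{PRSZ}
L.~Polterovich, D.~Rosen, K.~Samvelyan and J.~Zhang,
\emph{Topological persistence in geometry and analysis},
University Lecture Series \textbf{74}, Amer. Math. Soc., 2020.

\bibitem{SVN}
D.~Sepe and S.~V\~u Ng\d{o}c,
\emph{Integrable systems, symmetries, and quantization},
Lett. Math. Phys. \textbf{108} (2018), 499--571; arXiv:1704.06686.

\bibitem{VNW}
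S.~V\~u Ng\d{o}c and C.~Wacheux,
\emph{Smooth normal forms for integrable Hamiltonian systems near a focus-focus singularity},
Acta Math. Vietnam. \textbf{38} (2013), 107--122.

\bibitem{Whitney}
H.~Whitney,
\emph{Differentiable even functions},
Duke Math. J. \textbf{10} (1943), 159--160.

\bibitem{Yomdin}
Y.~Yomdin,
\emph{The geometry of critical and near-critical values of differentiable mappings},
Math. Ann. \textbf{264} (1983), 495--515.

\end{thebibliography}

\end{document}
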